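\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\def\GG{\mathbb{G}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\TT{\mathbb{T}}
\def\Gen{\mathfrak{G}}
\def\DG{{\Delta\Gen}}
\def\Gc{\mathcal{G}}
\def\Xc{\mathcal{X}}
\def\Sc{\mathcal{S}}
\def\Tc{\mathcal{T}}
\def\p{\mathbf{p}}
\def\lra{\longrightarrow}
\def\Mod{\operatorname{Mod}}
\def\Str{\operatorname{Str}}
\def\Graph{\DG\text{-}\mathrm{Graph}}

\renewcommand{\thesection}{\Roman{section}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{con}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Minimal spanning trees and structured surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

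\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dyckerhoff and Kapranov that graphs structured by a planar
crossed simplicial group model the classifying spaces of structured mapping class groups. The
essential point is that the decompositions of a marked surface into ideal polygons form a
contractible poset. We prove this by applying Kruskal's rule for minimal spanning trees to a convex
cone of length functions. The argument needs neither Teichm\"uller space nor surgery on arcs. It is
the same for all surfaces, orientable or not, with or without boundary.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The ribbon graph model of mapping class groups rests on one fact: the ways of cutting a marked
surface into polygons form a contractible space. Dyckerhoff and Kapranov \cite{DK} extended this
model to surfaces whose structure group is reduced along a connective covering $\GG\to GL(2,\RR)$,
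such as unoriented, $N$-spin and framed surfaces. The cyclic orders at the vertices of a graph are
then replaced by orders governed by a crossed simplicial group $\DG$. Their result
\cite[Th.~IV.12]{DK} is a homotopy equivalence
\begin{equation}\label{eq:main}
|\Graph|\;\simeq\;\coprod_{(S,M)} B\Mod^\GG(S,M).
\end{equation}
The purpose of this paper is to prove \eqref{eq:main}, for every $\GG$, by elementary means.

\medskip

The difficult step is the contractibility of the poset $P(S,M)$ of decompositions into polygons.
In \cite{DK} it is deduced from Harer's triangulation of Teichm\"uller space \cite{harer}, which
depends on Strebel differentials. Non-orientable surfaces are handled there by a double cover; see
also \cite{colin}. The hyperbolic constructions of Penner \cite{penner} and Bowditch--Epstein
\cite{BE} likewise require a parametrization of every cell of a Teichm\"uller space. Costello
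\cite{costello} and Braun \cite{braun} use degenerations of conformal surfaces instead.

Closest to the present paper are the topological proofs. They start from Hatcher's surgery
\cite{hatcher}, which contracts the complex of \emph{all} arc systems, and need a further argument
to reach the systems that cut the surface into polygons. Giansiracusa \cite{giansiracusa} obtains
graph models for a large class of structures in this way, using modular operads. Hensel, Osajda and
Przytycki \cite[Th.~10.3]{HOP} treat closed oriented marked surfaces by combining surgery with the
theory of dismantlable graphs.

\medskip

Our observation is that convexity can take the place of both the parametrization and the surgery.
Consider the complete graph on the lifts of the marked points to the universal cover. Assign lengths
to its edges so that, in each quadrangle, the two diagonals together are longer than either pair of
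opposite sides. Such assignments form a convex cone. For each of them, the union of all minimal
spanning trees is connected and has no crossings, so it is a decomposition into polygons. Conversely,
each decomposition is the zero set of such an assignment. As a result, the canonical weak equivalence
$|P(S,M)|\to P(S,M)$ factors through a simplex. No arcs are put in minimal position, there is no
induction on the surface, and there are no exceptional cases. This is the content of \S\ref{sec:tess}.

In \S\ref{sec:dual} we bring in the group $\GG$ by moving the structure from the tangent bundle to
the circle at infinity. All vertices and edges of all dual graphs then take their structure from one
circle, which disposes of the compatibility checks.

\medskip

The ingredients have a history. Distances between horoballs are Penner's coordinates \cite{penner},
the quadrangle inequality is Kalmanson's \cite{kalmanson}, and the selection rule is Kruskal's
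\cite{kruskal}. The absence of crossings is familiar for Euclidean minimal spanning trees and
relative neighbourhood graphs \cite{toussaint}. Greedy systems of loops on a surface appear in
\cite{EW}, and the use of shortest generators recalls Ash's well-rounded retract \cite{ash}.
Structured circles come from \cite{DK}. To our knowledge, the use of the greedy rule on a convex cone
to contract $P(S,M)$ is new.

We quote only the classical facts (H1)--(H3) of \S\ref{sub:polygons}, a theorem of McCord on posets,
and Quillen's Theorem~A. No result of \cite{DK} is used. The main result of \cite{DK} is also phrased
there as an orbicell decomposition of moduli space. That formulation has to be read up to homotopy,
and in this sense we prove it in \S\ref{sub:orbicells}. We do not reprove the homeomorphisms with
decorated Teichm\"uller spaces of \cite{harer,penner,BE}.

\section{Graphs and surfaces with structure}

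\subsection{Structured circles}

We fix a \emph{connective covering} $\p:\GG\to GL(2,\RR)$, that is, a covering homomorphism onto
$GL^+(2,\RR)$ or $GL(2,\RR)$ such that $\p^{-1}(GL^+(2,\RR))$ is connected. Its kernel is generated
by the element $z$ obtained by lifting one full counterclockwise rotation. Put
\[
G=\p^{-1}(O(2)),\qquad \Gen_0=\p^{-1}\{\operatorname{diag}(1,\pm1)\},\qquad
\epsilon=\det\circ\,\p:\Gen_0\to\{\pm1\}.
\]

\begin{defi}
Let $X$ be a manifold homotopy equivalent to a circle. A \emph{structure} on $X$ is a principal
$\Gen_0$-bundle $E\to X$ with a locally constant map $o$ from $E$ to the set of generators of
$H_1(X,\ZZ)$, such that $o(eg)=\epsilon(g)o(e)$ and transport along the loop $o(e)$ takes $e$ to
$ez$. Structures on $X$ form a groupoid $\Str(X)$.
\end{defi}

A homotopy equivalence $f:X\to Y$ induces an equivalence $f^*:\Str(Y)\to\Str(X)$, and a homotopy
induces an isomorphism of such functors.

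\begin{exa}\label{exa:standard}
Let $B\subset\GG$ be the identity component of the preimage of the upper triangular matrices.
The direction of the first column gives a principal $\Gen_0$-bundle $G=\GG/B\to S^1$. With $o$ given
by the sign of the determinant, this is the \emph{standard structure} on $S^1$.
\end{exa}

\begin{defi}
An object of the category $\Gc$ is a finite nonempty set $I$ embedded in a structured circle $(C,E)$.
A morphism is a homotopy class of pairs consisting of a monotone map $f:C\to C'$ of degree $\pm1$
with $f(I)\subset I'$ and an isomorphism $E\to f^*E'$. We write $[n]$ for the set of $(n+1)$st roots
of unity in the standard circle, and $\DG$ for the full subcategory on these objects.
\end{defi}

\begin{rem}
This is a uniform description of the planar crossed simplicial groups of \cite{FL} and
\cite[\S I.4]{DK}. Indeed, $\Delta$ embeds in $\DG$ by periodic extension of monotone maps. Pulling
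back the lifted gap which precedes $1\in G$, we see that each morphism $[m]\to[n]$ is uniquely a left
translation by an element of $\Gen_m=\p^{-1}(D_{m+1})$ followed by a morphism of $\Delta$. The
rotation $\tau_n\in\Gen_n$ by $1/(n+1)$ of a turn obeys the paracyclic relations, and
$\tau_n^{n+1}=z$. If $\Gen_0$ contains an element $w$ with $\epsilon(w)=-1$, there is one more
generator $w_n=\tau_n^nw$. It inverts $\tau_n$, conjugates morphisms of $\Delta$ to their opposites,
and has square $w^2$. If $N\le\infty$ is the order of $z$, these are the presentations of
$\Lambda_N$ (no $w$), of $\Xi_N$ ($w^2=1$) and of $\nabla_{N/2}$ ($w^2=z^{N/2}$). Every object of
$\Gc$ is isomorphic to some $[n]$, so $\Gc$ is equivalent, over finite sets, to the category of
$\DG$-structured sets of \cite{DK}.
\end{rem}

For $\GG=GL(2,\RR)$ a circle has one structure up to unique isomorphism. We then write $\Xc$ instead
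of $\Gc$; this is the category of dihedrally ordered sets. For any $\GG$ there is a forgetful functor
$\Gc\to\Xc$.

\begin{lem}\label{lem:lifts}
\begin{enumerate}[label=(\alph*)]
\item The lifts to $\Gc$ of a morphism of $\Xc$ represented by $f$ are the isomorphisms $E\to f^*E'$.
\item A morphism of $\Xc$ which is nonconstant on $I$, or for which $|I|=1$, is determined by the
map $I\to I'$ and by its effect on orientations.
\end{enumerate}
\end{lem}

\begin{proof}
Lift $f$ to a monotone map $\RR\to\RR$. Its homotopy class is given by its values on the preimage of
$I$, up to a common deck translation. The maps with given values form a convex set, which proves (a).
In the situation of (b), the increments between consecutive values are prescribed by the data.
\end{proof}

\subsection{Structured graphs}

A \emph{graph} $\Gamma$ is finite and connected, and may have loops and multiple edges. Its vertices
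have valency $1$ or $\ge3$, and not all of them have valency $1$. An edge is \emph{inner} if neither
end has valency $1$. The \emph{incidence category} $I(\Gamma)$ has the vertices and edges as objects,
and one arrow $v\to e$ for each halfedge.

Let $H(x)$ be the set of directions at $x$, taken at the midpoint if $x$ is an edge. A halfedge $h$
from $v$ to $e$ gives a map $H(v)\to H(e)$. It sends $h$ to the direction which continues $h$, and
all other elements to the direction leading back along $h$. Thus $H$ is a functor on $I(\Gamma)$.

A \emph{contraction} $\varphi:\Gamma\to\Gamma'$ is the collapse of a forest of inner edges followed
by an isomorphism. It induces natural maps $H(\varphi x)\to H(x)$: a direction at $\varphi x$ goes
to the direction at $x$ which leads to it through the collapsed tree.

\begin{defi}
A \emph{$\DG$-structured graph} is a graph with a lift of $H$ to a functor $I(\Gamma)\to\Gc$.
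A morphism is a contraction together with a lift of the maps $H(\varphi x)\to H(x)$ to a natural
transformation in $\Gc$. The resulting category is denoted by $\Graph$. For $\Gc=\Xc$ we speak of
\emph{M\"obius graphs}.
\end{defi}

Lemma \ref{lem:lifts}(b) applies to all the maps $H(v)\to H(e)$ and $H(\varphi x)\to H(x)$.

\begin{rem}
In \cite{DK} the morphisms are introduced as functors of incidence categories, and are used in the
form given here; see the proof of Th.~IV.25 there. Two of our conventions are tacit in \cite{DK} but
necessary for \eqref{eq:main}: graphs are connected, and the segment with two $1$-valent vertices,
which is dual to the unstable bigon, is excluded.
\end{rem}

\subsection{Structured surfaces and the main theorem}

A \emph{marked surface} $(S,M)$ is a compact connected smooth surface with a finite subset. It is
\emph{stable} if $M$ is nonempty and meets every boundary component, and the double of $S-M$ has
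negative Euler characteristic. A \emph{$\GG$-structure} is a principal $\GG$-bundle $F$ on the
complement of the interior marked points, with a $\p$-equivariant map to the frame bundle. This map
is a covering of its image. Hence isotopies lift to $F$, and it makes no difference to give $F$ only
on the interior of $S-M$.

A \emph{structured diffeomorphism} is a diffeomorphism of pairs with a lift of its differential to
the $\GG$-bundles. Let $\Sc$ be the groupoid of stable $\GG$-structured marked surfaces and isotopy
classes of structured diffeomorphisms. Its automorphism groups are the \emph{structured mapping class
groups} $\Mod^\GG(S,M)$.

\begin{thm}\label{thm:main}
For every connective covering $\GG$ there is a homotopy equivalence
\[
|\Graph|\;\simeq\;|\Sc|\;\simeq\;\coprod_{(S,M)}B\Mod^\GG(S,M),
\]
with one summand for each isomorphism class of objects of $\Sc$.
\end{thm}

The proof is completed in \S\ref{sub:proof}.

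\section{The poset of tessellations}\label{sec:tess}

The group $\GG$ plays no role in this section.

\subsection{Ideal polygons}\label{sub:polygons}

\begin{con}\label{con:glue}
The \emph{midpoint} of a side of a regular ideal hyperbolic polygon is the foot of the perpendicular
from the centre. Take finitely many such polygons and glue some of their sides in pairs, by isometries
matching the midpoints, so that the result is connected.

The perpendiculars divide each polygon into kites, one for each vertex $p$. The horocycle about $p$
through the two adjacent midpoints is tangent there to the perpendiculars. So the closed \emph{sector}
which it cuts off at $p$ lies in the kite of $p$, and meets the other sectors of the polygon exactly
in these two midpoints. After gluing, the sectors fit together into cusps and half-cusps. The surface
is therefore complete, of finite area, and has geodesic boundary. We add a marked point to each cusp
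and half-cusp, with the conformal coordinate as a smooth chart. This gives a marked surface, which is
stable by the Gauss--Bonnet formula.
\end{con}

Every stable marked surface can be cut into triangles with vertex set $M$, and so is diffeomorphic to
one of these. From now on all surfaces are presented in this way. Maps between them need not respect
the presentation.

Let $\widetilde S$ be the universal cover of $S-M$, with deck group $\Pi$. We draw it in the Klein
model, so that its closure $D\subset\RR^2$ is a compact convex set. Put $C=\partial D$, and let
$\Omega\subset C$ be the set of ideal points lying over $M$. We use three classical facts.
\begin{enumerate}[label=(H\arabic*)]
\item A family of disjoint simple geodesics with both ends in $M$ is finite, and is contained in an
ideal triangulation.
\item Each lift of a homeomorphism $(S,M)\to(S',M')$ extends to a homeomorphism
$(D,\Omega)\to(D',\Omega')$. Along an isotopy of diffeomorphisms the extension varies continuously.
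\item Each homeomorphism of marked surfaces is isotopic to a diffeomorphism, whose lifts induce the
same maps on $\Omega$. Two diffeomorphisms are smoothly isotopic if they have lifts which agree
on $\Omega$.
\end{enumerate}
For (H1), cut along finitely many of the geodesics and triangulate the pieces; the area fixes the
number of triangles. Facts (H2) and (H3) go back to Nielsen, Baer and Epstein \cite{epstein}. See
\cite[Th.~3.1, Cor.~4.2]{CC} for the generality needed here, and \cite[\S1.4]{FM} for smoothing. The
continuity in (H2) holds because a smooth isotopy of $(S,M)$ moves the points of $\widetilde S$ by a
bounded hyperbolic distance.

\subsection{Tessellations as connected graphs}

A \emph{chord} is a segment $pq$ joining distinct points of $\Omega$. We do not require its image in
$S$ to be simple. Two chords \emph{cross} if their endpoints alternate on $C$. A \emph{boundary
chord} is one contained in $C$. A set of chords is \emph{connected} if it is the edge set of a
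connected graph with vertex set $\Omega$.

\begin{defi}
An \emph{arc system} is a $\Pi$-invariant set of pairwise noncrossing chords which contains the
boundary chords. It is a \emph{tessellation} if its image cuts $S-M$ into ideal polygons. We denote by
$P(S,M)$ the set of tessellations, ordered by inclusion.
\end{defi}

By (H1), an arc system has finitely many orbits and is contained in a triangulation.

\begin{lem}\label{lem:connected}
An arc system $A$ is a tessellation if and only if it is connected.
\end{lem}

\begin{proof}
Choose a triangulation $T\supset A$. It is connected. If $A$ is a tessellation, then each chord of
$T$ joins two vertices of a polygon of $A$, so $A$ is connected as well.

Suppose that $A$ is not a tessellation. Triangles glued along a tree form a polygon, so the edges
dual to $T-A$ contain a cycle in $S-M$. This cycle lifts to a properly embedded line in
$\widetilde S$. The line avoids a small horoball about each point of $\Omega$, so it divides $\Omega$
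into two parts. Both are nonempty, since the line crosses some chord of $T$ exactly once. It meets no
chord of $A$, so $A$ is disconnected.
\end{proof}

\subsection{Length functions}

\begin{defi}
A \emph{length function} is a $\Pi$-invariant function $\ell\ge0$ on the set of chords such that:
\begin{enumerate}[label=(L\arabic*)]
\item $\ell$ vanishes on the boundary chords;
\item for each $R$, only finitely many orbits of chords have $\ell\le R$;
\item if $pr$ crosses $qs$, then $\ell(pq)+\ell(rs)<\ell(pr)+\ell(qs)$.
\end{enumerate}
\end{defi}

Exchanging $q$ and $s$ in (L3) gives the inequality for the other pair of opposite sides. A finite
convex combination of length functions is again a length function.

\begin{prop}\label{prop:zero}
Every tessellation $A$ is the zero set of a length function $\ell_A$.
\end{prop}

\begin{proof}
Replace the polygons of $A$ by regular ones and glue them as in Construction \ref{con:glue}. By (H2),
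this changes neither the $\Pi$-set of chords nor the crossing relation. The sectors at $p\in\Omega$
now make up the intersection of $\widetilde S$ with a horoball. Let $\ell_A(pq)$ be the distance
between the horoballs at $p$ and $q$. Sectors at different vertices meet exactly in the midpoints of
the sides, so the zero set of $\ell_A$ is $A$. In particular (L1) holds.

Up to the action of $\Pi$, the point where $pq$ leaves the horoball at $p$ lies in a fixed compact
set. Only finitely many sectors come within distance $R$ of this set. This gives (L2).

Let $b_p$ be the signed distance from the horocycle bounding the horoball at $p$, negative inside.
Then $b_p+b_q\ge\ell_A(pq)$, with equality exactly on the geodesic $pq$. If $pr$ and $qs$ cross at
$x$, then $x$ does not lie on $pq$, and so
\[
\ell_A(pr)+\ell_A(qs)=b_p(x)+b_q(x)+b_r(x)+b_s(x)>\ell_A(pq)+\ell_A(rs).\qedhere
\]
\end{proof}

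\subsection{The greedy tessellation and contractibility}

\begin{defi}
For a length function $\ell$, let $\gamma(\ell)$ be the set of chords $pq$ such that $p$ and $q$
cannot be joined by a path of chords each strictly shorter than $pq$.
\end{defi}

\begin{prop}\label{prop:greedy}
\begin{enumerate}[label=(\alph*)]
\item The set $\gamma(\ell)$ is a tessellation.
\item If the zero set of $\ell$ is a tessellation $A$, then $\gamma(\ell)=A$.
\item Let $\ell_0,\dots,\ell_k$ be length functions, and put $\ell^t=\sum t_i\ell_i$ for $t$ in the
standard $k$-simplex. Then $\gamma(\ell^u)\subset\gamma(\ell^t)$ for all $u$ sufficiently close to $t$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The set $\gamma(\ell)$ is invariant and contains all chords of length $0$, in particular the
boundary chords. A chord either lies in $\gamma(\ell)$ or can be replaced by a path of shorter
chords. By (L2) we can use induction on the length, and conclude that $\gamma(\ell)$ is connected.

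By Lemma \ref{lem:connected}, it remains to exclude crossings. Let $pr$ cross $qs$, where
$\ell(pr)\le\ell(qs)$ and $qs\in\gamma(\ell)$. Each of the paths $q,p,s$ and $q,r,s$ contains a chord
of length at least $\ell(qs)$. Exchanging $q$ and $s$ if necessary, we may assume that
$\ell(pq)\ge\ell(qs)$. Then (L3) gives $\ell(rs)<\ell(pr)$. So the long chord of the second path is
$qr$, and (L3) gives $\ell(ps)<\ell(pr)$. The path $p,s,r$ shows that $pr\notin\gamma(\ell)$.

(b) Chords of length $0$ lie in $\gamma(\ell)$. No others do, since $A$ is connected.

(c) The tessellation $A=\gamma(\ell^t)$ has finitely many orbits, so all the $\ell_i$ are bounded on
$A$ by some $R$. As $A$ is connected, a chord of any $\gamma(\ell^u)$ has $\ell^u\le R$, and hence
$\ell_i\le R$ for some $i$. This leaves finitely many orbits. In each of them that is not contained
in $A$, choose a chord and a path of $\ell^t$-shorter chords joining its ends. These finitely many
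strict inequalities persist for $u$ near $t$.
\end{proof}

Give a poset $P$ the topology whose open sets are the downward closed subsets. McCord's theorem
\cite[Th.~2]{mccord} says that the map $\mu:|P|\to P$ which sends the interior of the simplex
$A_0<\dots<A_k$ to $A_0$ is a weak homotopy equivalence.

\begin{thm}\label{thm:contractible}
The nerve of $P(S,M)$ is contractible for every stable marked surface $(S,M)$.
\end{thm}

\begin{proof}
The poset $P=P(S,M)$ is nonempty. Let $\Sigma$ be the full simplex on the set $P$, that is, the
space of finite convex combinations of its elements with the weak topology. By Proposition
\ref{prop:greedy}(a),(c), we have a continuous map
\[
\Sigma\lra P,\qquad \sum t_A\,A\;\longmapsto\;\gamma\Bigl(\sum t_A\,\ell_A\Bigr).
\]
If $A_0\subset\dots\subset A_k$ and all $t_i>0$, then the zero set of $\sum t_i\ell_{A_i}$ is $A_0$.
By Proposition \ref{prop:greedy}(b), our map therefore restricts to $\mu$ on $|P|\subset\Sigma$. Thus
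the weak equivalence $\mu$ factors through a contractible space. All homotopy groups of the
CW-complex $|P|$ vanish, so it is contractible.
\end{proof}

\begin{rem}
The map $\Sigma\to P$ is equivariant for the mapping class group. For a finite subgroup $K$, the
fixed set $\Sigma^K$ is convex and nonempty. The same proof then shows that $|P|^K=|P^K|$ is
contractible; compare \cite[Th.~10.3]{HOP}.
\end{rem}

\section{From tessellations to structured graphs}\label{sec:dual}

\subsection{Structures on the circle at infinity}

\begin{prop}\label{prop:infinity}
The groupoid of $\GG$-structures on $(S,M)$ is equivalent to the groupoid of $\Pi$-equivariant
structures on $C$. The equivalence is compatible with diffeomorphisms, their composition and their
isotopies.
\end{prop}

\begin{proof}
Let $U$ be the interior of $D$, and let $Y\cong U\times S^1$ be its bundle of tangent directions.
A $\GG$-structure on $(S,M)$ amounts to an equivariant $\GG$-structure on $U$.

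As in Example \ref{exa:standard}, a $\GG$-structure $F$ on $U$ gives a structure $F/B$ on $Y$, where
$o$ is the orientation of the circle of directions defined by a frame. This functor is an
equivalence. Indeed, take two objects of $\Str(Y)$, and points $e,e'$ in them over a fixed $y\in Y$
with $o(e)=o(e')$. The monodromies at $e$ and $e'$ agree, so exactly one isomorphism takes $e$ to
$e'$. The same holds for two $\GG$-structures, with $e\in F/B$ and $e'\in F'/B$: as $U$ is
contractible, a frame field with direction $y$ and orientation $o(e)$ lifts uniquely to sections
through $e$ and $e'$. Finally, both values of $o(e)$ occur among $\GG$-structures.

We pass from $Y$ to $C$ by Hopf's device of deforming tangents into secants \cite{hopf}. Let $W$ be
the space of pairs $(x,y)$, where $x\in U$ and $y$ is either a point of $D-\{x\}$ or a tangent
direction at $x$. Since $D$ is convex, polar coordinates about $x$ identify $W$ with
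$U\times S^1\times[0,1]$. We obtain homotopy equivalences
\[
Y\hookrightarrow W\hookleftarrow U\times C\lra C .
\]
Lifts of diffeomorphisms act on this diagram, continuously along isotopies. This follows from (H2)
and from the convergence of secant directions to tangent directions. Now apply $\Str$ and take
$\Pi$-equivariant objects.
\end{proof}

\subsection{Dual graphs}

Let $\Tc$ be the following category. Its objects are the triples $(S,M,A)$ with $(S,M)\in\Sc$ and
$A\in P(S,M)$. Its morphisms are the morphisms $\phi$ of $\Sc$ with $\phi(A)\supset A'$. We construct
a functor $\Tc\to\Graph$.

Let $E$ be the structure on $C$ given by Proposition \ref{prop:infinity}. Consider proper closed
subsets $Z\subset C$ with finitely many components and at least two points. Choosing a point in each
component of $C-Z$ makes $\pi_0(C-Z)$ an object of $\Gc$. Let $Z\supset Z'$. The monotone maps
$C\to C$ of degree $1$ which fix $Z'$ pointwise form, after lifting to $\RR$, a convex set containing
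the identity. So each such map $f$ comes with a canonical isomorphism $E\cong f^*E$. Those $f$ which
take chosen points to chosen points form a nonempty convex subset. We get a canonical morphism
\begin{equation}\label{eq:canonical}
\pi_0(C-Z)\lra\pi_0(C-Z')\qquad\text{in }\Gc .
\end{equation}
By convexity, these morphisms are compatible with composition. They are also preserved by structured
homeomorphisms of circles. The case $Z=Z'$ shows that the choice of points does not matter.

A tessellation $A$ has a dual tree $\widetilde\Gamma_A$. We list its vertices and edges $x$, and
attach a set $Z_x\subset C$ to each:
\begin{enumerate}[label=(\arabic*)]
\item a vertex for each polygon in $\widetilde S$, with $Z_x$ the set of vertices of the polygon;
\item an edge for each chord of $A$, with $Z_x$ the set of its two endpoints;
\item a $1$-valent vertex for each boundary chord, with $Z_x$ the chord itself.
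\end{enumerate}
In each case $H(x)=\pi_0(C-Z_x)$, and $Z_v\supset Z_e$ if $v$ is an end of $e$. Thus
\eqref{eq:canonical} lifts $H$ to $\Gc$, equivariantly for the free action of $\Pi$. The quotient
$\Gamma_A=\widetilde\Gamma_A/\Pi$ is a $\DG$-structured graph.

Let $\phi$ be a structured diffeomorphism with $\phi(A)\supset A'$. The edges dual to
$A-\phi^{-1}(A')$ form a forest, since they are dual to diagonals of polygons. So $\phi$ induces a
contraction $\varphi:\Gamma_A\to\Gamma_{A'}$. On the universal covers we have
$\phi^{-1}(Z_{\varphi x})\supset Z_x$, and $\phi^{-1}$ followed by \eqref{eq:canonical} lifts
$H(\varphi x)\to H(x)$ to $\Gc$. An isotopy of $\phi$ changes these lifts by a homotopy. This
defines the functor.

\subsection{Proof of the main theorem}\label{sub:proof}

\begin{prop}\label{prop:equivalence}
The functor $\Tc\to\Graph$, $(S,M,A)\mapsto\Gamma_A$, is an equivalence of categories.
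\end{prop}

\begin{proof}
\underline{(a) The case $\GG=GL(2,\RR)$.} Let $\Gamma$ be a M\"obius graph. For each vertex $v$ of
valency $\ge3$, take a regular ideal polygon whose sides are labelled by $H(v)$ in dihedral order.
For an inner edge $e$, the morphisms $H(v)\to H(e)\leftarrow H(v')$ match the orientations of two
polygons. Glue the corresponding sides so that matched orientations agree across the seam.
Construction \ref{con:glue} gives a stable marked surface with a tessellation $A$, and
$\Gamma_A\cong\Gamma$ by Lemma \ref{lem:lifts}(b). So the functor is essentially surjective.

Let $\varphi:\Gamma_A\to\Gamma_{A'}$ be a morphism, and lift it to the dual trees. The chords dual to
the surviving edges form a tessellation $A_1\subset A$. The map $\varphi$ matches the polygons
$\sigma$ of $A_1$ with the polygons $\sigma'$ of $A'$, and sides with sides. Orient $C'$. Each
morphism $H(\varphi x)\to H(x)$ transports this orientation to $C$. The result does not depend on
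$x$, by naturality and because the tree is connected.

For these orientations, the matching of the sides of $\sigma$ and $\sigma'$ preserves the cyclic
order. Indeed, any three sides of $\sigma$ lie in three different directions from some vertex $x$ of
the subtree collapsed to $\sigma'$, and $H(\varphi x)\to H(x)$ is monotone. So we can realize the
matching by an equivariant homeomorphism which respects the orientations, first on the chords and
then on the polygons. By (H3), we may replace the resulting map $S\to S'$ by a diffeomorphism. It
induces $\varphi$ by Lemma \ref{lem:lifts}(b). So the functor is full.

If two diffeomorphisms induce $\varphi$, they have lifts which induce the same map of dual trees,
and hence the same map $A_1\to A'$. Each point of $\Omega$ is the common endpoint of two chords of
$A_1$, so the lifts agree on $\Omega$. By (H3) the functor is faithful.

\medskip

\underline{(b) The general case.} Consider an unstructured triple $(S,M,A)$. In the M\"obius
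structure on $\widetilde\Gamma_A$, every circle is $C$, and every arrow is represented by a map
canonically homotopic to the identity. By Lemma \ref{lem:lifts}(a), a lift of this diagram to $\Gc$
is just a functor
\[
I(\widetilde\Gamma_A)\lra\Str(C).
\]
The source is simply connected and the target is a groupoid. So the inclusion of $\Str(C)$ as the
constant functors is an equivalence, and it remains one on $\Pi$-equivariant objects. By Proposition
\ref{prop:infinity}, every $\DG$-structure lifting the M\"obius structure of $\Gamma_A$ is therefore
isomorphic to one induced by a $\GG$-structure on $(S,M)$. Together with (a), this gives essential
surjectivity.

Now take two objects of $\Tc$ and an unstructured diffeomorphism $\phi$ with $\phi(A)\supset A'$. Use
$\phi$ to identify the two circles. By Lemma \ref{lem:lifts}(a), the lifts of the induced M\"obius
morphism to $\Graph$ are the equivariant natural transformations between the constant functors $E'$
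and $E$. These are the equivariant isomorphisms $E'\cong E$. By Proposition \ref{prop:infinity},
they correspond bijectively to the lifts of $\phi$ to a structured diffeomorphism. Together with (a),
this gives fullness.

If two structured diffeomorphisms induce the same morphism, their underlying diffeomorphisms are
isotopic by (a). Lifting the isotopy, we may assume that the underlying diffeomorphisms are equal.
The bijection just obtained then shows that the lifts are equal. This gives faithfulness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Quillen's Theorem~A \cite{quillen}, a functor whose comma categories over all objects are
contractible induces a homotopy equivalence of nerves. The comma category of the forgetful functor
$\Tc\to\Sc$ over $(S,M)$ is equivalent to $P(S,M)^{\rm op}$. This is contractible by Theorem
\ref{thm:contractible}. With Proposition \ref{prop:equivalence}, we obtain
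$|\Graph|\simeq|\Tc|\simeq|\Sc|$.
\end{proof}

\subsection{Orbicells}\label{sub:orbicells}

Let a discrete group act on a regular cell complex so that the stabilizer of each cell acts on it
through a finite linear group. In the terminology of \cite{DK}, the quotient groupoid then has a
\emph{quotient-regular orbicell decomposition}. Its \emph{category of cells} is the semidirect
product of the group with the poset of cells.

\begin{cor}\label{cor:orbicells}
The topological groupoid $\coprod_{(S,M)}\Mod^\GG(S,M)\,\backslash\!\backslash\,|P(S,M)|$ has a
quotient-regular orbicell decomposition whose category of cells is equivalent to $\Graph$. Its
classifying space is homotopy equivalent to $\coprod_{(S,M)} B\Mod^\GG(S,M)$.
\end{cor}

\begin{proof}
A tessellation containing $A$ is a choice of noncrossing diagonals in each polygon into which $A$
cuts $S$. These tessellations therefore index the faces of a product $\TT(A)$ of Stasheff polytopes,
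which we realize with their dihedral symmetry. Hence $|P(S,M)|$ is the barycentric subdivision of a
regular cell complex with cells $\TT(A)$. The stabilizer of $A$ acts on $\TT(A)$ by permutations of
the factors and dihedral symmetries. The category of cells is equivalent to $\Tc$. Now apply
Proposition \ref{prop:equivalence} and Theorem \ref{thm:contractible}.
\end{proof}

\begin{rem}
The components of the moduli orbifold of conformal structured surfaces are quotients of Teichm\"uller
spaces by the groups $\Mod^\GG(S,M)$. Since Teichm\"uller spaces are contractible, this orbifold has
the same homotopy type as the groupoid of Corollary \ref{cor:orbicells}. In \cite[Th.~IV.25]{DK} the
decomposition is asserted for the moduli orbifold itself, which cannot be meant literally. For the
oriented sphere with three marked points, the moduli space is a single point, whereas there are three
ribbon graphs: the theta graph, the figure eight and the dumbbell. A statement up to homeomorphism
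requires weights at the punctures, as in \cite{harer,penner,BE}. Our method does not give such a
homeomorphism, and Theorem \ref{thm:main} does not need one.
\end{rem}

\end{document}
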